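\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\emphdef}[1]{\textbf{#1}}
\newcommand{\algo}[2]{\par\medskip\noindent\textbf{#1.}\hspace{1em}#2\par\medskip}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Computing the Intrinsic Delaunay Triangulation by Flips and Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed polyhedral surface can be described by $n$ Euclidean triangles and a matching of their sides. Dubois [SoCG 2026] proved that its Delaunay tessellation, with vertices at the singularities, can be computed from such a description in $O(n^3\log^2(n)\cdot\log^4(r))$ time, where $r$ is the aspect ratio of the input.

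We give a short proof of this theorem, with the better bound $O(n^3\log^2 r)$. We run the classical flip algorithm in a suitable order, and we perform repeated twists around an annulus all at once. The analysis assigns to every strip of triangles a sum of angles that flips never decrease. The strips for which this sum is nearly minimum lie in disjoint disks and annuli, where they are easy to eliminate.
\end{abstract}

\section{Introduction}

Take finitely many triangles in the Euclidean plane, and glue their sides in pairs of equal length, respecting orientations. If the result is connected, it is a \emph{closed polyhedral surface}. It is locally isometric to the plane except at its \emph{singularities}, the vertices whose total angle is not $2\pi$. One surface has many such descriptions, and their triangles can be arbitrarily long and thin. The Delaunay tessellation on the singularities is a canonical description.

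Dubois~\cite{dubois} showed how to compute it in time polynomial in the number of triangles and in the logarithm of their aspect ratio. This paper gives a simpler algorithm with a simpler analysis. We first review earlier work and the ideas that we take from it.

\subsection{Related works}

L\"offler, Ophelders, Silveira, and Staals~\cite{portalgons} call a set of glued polygons a \emph{portalgon}. Its \emph{happiness} is the largest number of visits of a shortest path to a polygon. They proved that Delaunay triangulations have bounded happiness, and they showed how to lower the happiness of certain annuli.

The algorithm of Dubois~\cite{dubois} first lowers the happiness of an arbitrary portalgon. It cuts caps around the singularities, repeatedly inserts and deletes vertices, and sets thin tubes aside, calling the algorithm of~\cite{portalgons} on annuli. This stage is analyzed through a geometric parameter called enclosure. The algorithm then propagates waves to obtain a Voronoi diagram, and dualizes it. We know of no other proof of a bound of this kind.

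The older method is Lawson's flip algorithm~\cite{lawson}. On polyhedral surfaces it was considered by Rivin~\cite{rivin94}, and its termination and correctness were established by Indermitte, Liebling, Troyanov, and Cl\'emen\c{c}on~\cite{iltc} and by Bobenko and Springborn~\cite{bs}. It can be slow: already on a flat torus, the number of flips can be proportional to the length of the longest edge~\cite{duboistori}.

Our edge weights are Rivin's exterior dihedral angles, and summing them along dual cycles and over sets of triangles is also his technique~\cite{rivin94,rivin03}. Skipping a long spiral in one step is familiar from algorithms on curves, see Agol, Hass, and Thurston~\cite{aht} and Erickson and Nayyeri~\cite{en}. In particular, Bell~\cite{bell} combines flips with powers of Dehn twists to simplify a topological triangulation with respect to a given curve. Our rounds, which each improve an extremal value by a factor $1+\Omega(1/n)$, resemble the cycle canceling of Goldberg and Tarjan~\cite{gt}. Finally, Gillespie, Sharp, and Crane~\cite{gsc} remove flat vertices by flips, with a proof for simplicial triangulations; we also have to treat loop edges.

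\subsection{Our results}

We keep the setting of~\cite{dubois}. The surface of a portalgon $T$ is denoted by $\mathcal S(T)$. When all polygons are triangles, the \emph{aspect ratio} of $T$ is $L/d$, where $L$ is the largest side length and $d$ is the smallest height over all the triangles. \emph{The} Delaunay tessellation of a closed surface has the singularities as vertices. If there are none, the surface is a flat torus and one takes a single vertex. The machine is a real RAM with arithmetic, comparisons, and square roots. It has no floor function and no trigonometric functions.

\begin{theorem}\label{thm:main}
Given a portalgon $T$ with $n$ triangles, aspect ratio $r$, and closed surface, the portalgon of the Delaunay tessellation of $\mathcal S(T)$ can be computed in $O(n^3\log^2 r)$ time.
\end{theorem}

Since $n\geq2$ and $r\geq2/\sqrt3$, this implies the bound $O(n^3\log^2(n)\cdot\log^4(r))$ of the main theorem of~\cite{dubois}. That paper also contains a lower bound and a near-linear algorithm for lowering happiness, which we do not revisit.

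\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Most of the work is done without changing the vertex set:

\begin{proposition}\label{prop:core}
For $T$ as in Theorem~\ref{thm:main}, a Delaunay triangulation of $\mathcal S(T)$ with the same vertices as $T$ can be computed in $O(n^3\log^2r)$ time.
\end{proposition}

In Section~\ref{sec:strips} we define the \emph{cost} of a strip of triangles, and we show that flips never decrease it. The minimum cost $\theta$ is initially at least $4/r$, and the triangulation is Delaunay as soon as $\theta\geq\pi$. In Section~\ref{sec:annuli} we run the flip algorithm quickly inside a disk or an annulus. The algorithm of Section~\ref{sec:algo} applies this to the edges crossed by strips of nearly minimum cost. In Section~\ref{sec:analysis} a count of angles shows that these edges do form disks and annuli, and that each round multiplies $\theta$ by at least $1+1/(2n)$ until it reaches $\pi$.

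It remains to delete the vertices that are not singularities, which we do in Appendix~\ref{app:delete}:

\begin{proposition}\label{prop:delete}
From the output of Proposition~\ref{prop:core}, one can compute in $O(n^2\log(nr))$ time a Delaunay triangulation of $\mathcal S(T)$ whose vertices are the singularities, or that has one vertex if there is no singularity.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:core} and~\ref{prop:delete}. Then erase, in linear time, the edges whose two triangles unfold to a quadrilateral inscribed in a circle. These are exactly the edges that subdivide faces of the Delaunay tessellation.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on a \emphdef{triangulation} is a portalgon of triangles whose surface is closed. An \emphdef{edge} is a pair $\{s,\bar s\}$ of matched sides. Loops and multiple edges are allowed, and $s$ and $\bar s$ may belong to the same triangle. We always view a set of edges as a subgraph of the \emph{dual} graph, whose nodes are the triangles incident to these edges. The words connected, tree, and cycle refer to this subgraph. Logarithms are binary.

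\subsection{Weights and Delaunay tessellations}

For a side $s$ of a triangle, let $\alpha(s)$ be the opposite angle. The \emphdef{weight} of an edge $e=\{s,\bar s\}$ is
\[
w(e)=\pi-\alpha(s)-\alpha(\bar s).
\]
The edge is \emphdef{legal} if $w(e)\geq0$, and \emphdef{illegal} otherwise. We store a signed sum of angles as $2\pi j+\arg z$, with $j$ an integer and $z$ a unit complex number. Such values can be added, subtracted, and compared in constant time.

Let $V$ be a finite non-empty subset of a closed polyhedral surface $S$, containing the singularities. An \emphdef{empty disk} is a continuous map $\varphi$ from a closed round disk of the plane to $S$ whose restriction to the open disk is an isometric immersion avoiding $V$. The only result on such surfaces that we import is the following~\cite[Proposition~4, Lemmas~6 and~9, Proposition~10]{bs}.

\begin{lemma}[Bobenko and Springborn]\label{lem:bs}
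As $\varphi$ ranges over the empty disks, the images of the convex hulls of the non-empty sets $\varphi^{-1}(V)$ are the cells of a tessellation of $S$, and $\varphi$ is injective on the interior of its hull. A triangulation with vertex set $V$ refines this tessellation if and only if all its edges are legal.
\end{lemma}

This tessellation, and the triangulations with vertex set $V$ that refine it, are called \emphdef{Delaunay}.

\subsection{Flips}\label{sec:flips}

Two angles of one triangle sum to less than $\pi$, so an illegal edge lies between two distinct triangles. Unfold them as $abc$ and $acd$. In the quadrilateral $abcd$ the angles at $a$ and $c$ sum to less than $\pi$. So the quadrilateral is convex, and replacing $ac$ by $bd$ creates an edge of positive weight. This operation is a \emphdef{flip}. We reserve the word for illegal edges.

\emph{A flip increases $\alpha(s)$ for each of the four sides $s$ of the quadrilateral.} Indeed $d$ lies inside the circle through $a,b,c$, so $\angle adb>\angle acb$, and the other sides are symmetric. The two remaining new angles are sums of old angles, so the smallest angle of the triangulation does not decrease.

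When we flip an edge of a set $F$, the new edge takes its place in $F$. In the dual graph this contracts an edge and expands it again, so every component of $F$ stays connected and keeps its numbers of triangles and edges.

\section{Strips}\label{sec:strips}

A \emphdef{strip} $\sigma$ is a walk in the dual graph that crosses at least one edge and never leaves a triangle by the side through which it just entered. It may visit a triangle many times. Its two \emphdef{tips} are the corner of its first triangle opposite the exit side, and the corner of its last triangle opposite the entry side. Its weight $w(\sigma)$ is the sum of the weights of the crossed edges, with multiplicity. We call $\sigma$ \emphdef{negative} if $w(\sigma)<0$.

At each visit to a triangle, the sides used neither to enter nor to leave are \emphdef{outer}. The \emphdef{cost} of $\sigma$ is the sum of $\alpha(s)$ over the outer sides $s$ of all visits. A strip with $k$ crossings makes $k+1$ visits, whose angles total $(k+1)\pi$. Subtracting $\pi-w(e)$ for each crossed edge $e$ gives
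\begin{equation}\label{eq:cost}
\cost(\sigma)=\pi+w(\sigma).
\end{equation}
The cost is a sum of $k+3$ angles, so only finitely many strips have cost below any given bound. By~\eqref{eq:cost} and Lemma~\ref{lem:bs}, a triangulation is Delaunay if and only if all its strips have cost at least $\pi$.

\begin{lemma}\label{lem:monotone}
Let a flip replace $e$ by $e'$, turning $T$ into $T'$. The strips of $T$ that cross an edge other than $e$ are in bijection with the strips of $T'$ that cross an edge other than $e'$. Corresponding strips have the same tips and the same sequence of crossings with the other edges, and the cost in $T'$ is at least the cost in $T$.
\end{lemma}

\begin{proof}
Let $Q=abcd$ be the quadrilateral of the flip. Cut a strip at its crossings with the other edges. The pieces outside $Q$ are kept. A piece in $Q$ joins a side of $Q$ either to another side, or to a tip, which is a corner not on that side. With either diagonal there is exactly one piece for each such pair of ends. This defines the bijection.

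Up to relabeling $Q$ there are three kinds of pieces. Writing $\beta$ for the angle of $Q$ at $b$, their contributions to the cost are given by the same formulas for both diagonals:
\[
\begin{array}{ll}
\text{from side $ab$ to side $bc$:}&\beta,\\
\text{from side $ab$ to corner $c$:}&\beta+\alpha(bc),\\
\text{from side $ab$ to side $cd$:}&\alpha(bc)+\alpha(da).
\end{array}
\]
The flip preserves $\beta$, and it increases $\alpha(bc)$ and $\alpha(da)$.
\end{proof}

A strip is \emphdef{in} a set $F$ of edges if it crosses only edges of $F$. The strips that cross only $e$ are negative, and those that cross only $e'$ are not. Hence:

\begin{corollary}\label{cor:count}
After a flip, every negative strip corresponds to a negative strip before the flip. Flipping an edge of $F$ strictly decreases the number of negative strips in $F$.
\end{corollary}

\section{Disks and annuli}\label{sec:annuli}

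Consider a simple cycle $C$ of the dual graph, with a direction. Its edges are called \emphdef{rungs}. Each triangle of $C$ has a third side, its \emphdef{base}, lying on the left or on the right of $C$. Counting angles as in~\eqref{eq:cost}, the weight of $C$ is
\begin{equation}\label{eq:cycle}
\Gamma:=\sum_{\text{rungs }e}w(e)=\sum_{\text{bases }s}\alpha(s)>0.
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:legalize}
Let $F$ be a connected set of edges with $k$ triangles and at most one cycle. One can compute the outcome of a sequence of flips in $F$ after which all edges of $F$ are legal. This takes $O(k^2)$ time if $F$ is a tree, and $O(k^2\log(2+1/\Gamma))$ time if $F$ has a cycle of weight $\Gamma$.
\end{proposition}

It rests on two lemmas.

\begin{lemma}\label{lem:few}
If $F$ is a tree, or if all rungs of its cycle are legal, then there are $O(k^2)$ negative strips in $F$.
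\end{lemma}

\begin{proof}
In a tree a strip is determined by its first and last triangles. If there is a cycle $C$, a strip is determined by these triangles, its direction along $C$, and its number of full turns. So it suffices to show that a strip $\sigma$ making at least two full turns is not negative. Let $\tau$ be the maximal part of $\sigma$ that follows $C$. The rungs are legal, so $w(\tau)\geq2\Gamma$. Every outer side of $\tau$ is outer for $\sigma$, except possibly the bases of its first and last visits. By~\eqref{eq:cost} and~\eqref{eq:cycle}, $\cost(\sigma)\geq\cost(\tau)-2\Gamma\geq\pi$.
\end{proof}

Flips of rungs come in two kinds. If the two bases next to the rung are on opposite sides of $C$, the new edge is a rung, and the bases exchange their order along $C$. We call this a \emphdef{swap}. If they are on the same side, a triangle containing both leaves $C$, and the new edge provides a single base in their place. We call this a \emphdef{merge}.

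\begin{lemma}\label{lem:untwist}
Let $C$ be a cycle with $k$ triangles and weight $\Gamma$. In $O(k^2\log(2+1/\Gamma))$ time one can compute the outcome of a sequence of flips of rungs after which all rungs are legal.
\end{lemma}

\begin{proof}
Fewer than $k$ merges can occur, which settles the case where all bases are on one side. Otherwise, gluing the triangles of $C$ along the rungs only gives an annulus $A$, with its vertices on its two boundaries. We proceed in three steps.

\medskip\noindent\emph{Step 1: exhausting the merges.}
Call a vertex $x$ of $A$ \emph{unsafe} if it lies between two distinct bases $s,s'$ and the rungs at $x$ have negative total weight. A merge flips the only rung at such a vertex, so it requires an unsafe vertex. By~\eqref{eq:cost}, applied to the strip crossing the rungs at $x$, their total weight is
\[
(\text{angle of $A$ at $x$})+\alpha(s)+\alpha(s')-\pi .
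\]
Flips of rungs do not decrease this quantity as long as $s$ and $s'$ remain bases. So a swap makes no new vertex unsafe, and a merge makes at most two.

While there is an unsafe vertex $x$, flip illegal rungs at $x$ until there is none. Each such flip lowers the number of rungs at $x$, so after at most $k$ flips $x$ is safe or has left $A$. We treat at most $3k$ vertices, in $O(k^2)$ total time. From now on every flip of a rung is a swap. By~\eqref{eq:cycle} a swap increases $\Gamma$ and a merge preserves it, so we may let $k$ and $\Gamma$ denote the values at this point.

\medskip\noindent\emph{Step 2: skipping full twists.}
Let there be $a\geq1$ left bases and $b\geq1$ right bases. Unfold the universal cover of $A$ in the plane, possibly with overlaps. Its left vertices $p_i$ and right vertices $q_j$, for $i,j\in\mathbb Z$, satisfy $p_{i+a}=g(p_i)$ and $q_{j+b}=g(q_j)$ for an orientation-preserving isometry $g$. Across a triangle with base $s$ the direction of the rungs turns by $\pm\alpha(s)$. So the rotation angle $\phi$ of $g$ satisfies $|\phi|\leq\Gamma$.

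Let $q_{H(i)}$ be the third vertex of the triangle with base $p_ip_{i+1}$. The function $H$ is non-decreasing, satisfies $H(i+a)=H(i)+b$, and determines the triangulation of $A$. Choose the indices so that $H(-1)<H(0)=0$. Let $D(i,j)$ be the in-circle determinant of $p_i,p_{i+1},q_{j+1},q_j$, which has a row $(1,x,y,x^2+y^2)$ for each point $(x,y)$. With the appropriate global sign, the flips of rungs are exactly the following moves, made simultaneously at all indices congruent to $i$ modulo $a$, and allowed when $H$ stays non-decreasing:
\begin{itemize}
\item raise $H(i)$ from $j$ to $j+1$, if $D(i,j)>0$;
\item lower $H(i)$ from $j+1$ to $j$, if $D(i,j)<0$.
\end{itemize}

Call an integer $t\geq0$ \emph{free} if $D(i,j+tb)>0$ for each of the $ab$ pairs $(i,j)$ with $0\leq i<a$ and $H(i)\leq j<H(i)+b$. We claim that if $0,\dots,m-1$ are free, with $m\geq1$, then flips lead from $H$ to $H+mb$, and $m\Gamma<\pi$.

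For the first part, suppose that we have reached $H'\neq H+mb$ with $H\leq H'\leq H+mb$. Take $i$ with $H'(i)<H(i)+mb$, and increment $i$ as long as $H'(i+1)=H'(i)$. The inequality persists, and in the end $H'(i)$ can be raised. For the second part, one of these flips creates the rung $p_0q_{mb}$. Just before it, the strip crossing only the flipped rung is negative and has tips $p_0$ and $q_{mb}$. Trace it back with Corollary~\ref{cor:count}. It is only redrawn within flipped quadrilaterals, so it keeps its tips in the unfolding. We obtain a negative strip for $H$, made of the $mk$ triangles between the rungs $p_0q_0$ and $p_{ma}q_{mb}$. All their bases are outer, so its cost is at least $m\Gamma$. This proves the claim.

Now let $m$ be the least integer $t\geq0$ that is not free; it lies in the range $0\leq t<\pi/\Gamma$. To compute it, fix a pair $(i,j)$ and put $\delta(t)=D(i,j+tb)$. View $z=g^t(q_j)$ and $z'=g^t(q_{j+1})$ as complex numbers. Expanding the determinant along their two rows writes $\delta(t)$ as a fixed linear combination of
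\[
z'-z,\qquad |z'|^2-|z|^2,\qquad z\bar z'-\bar zz',\qquad zz'(\bar z'-\bar z),
\]
and their conjugates. If $g$ is a translation, then $z'-z$ is constant, and $\delta$ is a polynomial of degree at most two. If $g$ is a rotation, placing the origin at its center shows that $\delta(t)=c_0+c_1\cos(t\phi)+c_2\sin(t\phi)$, and $t|\phi|<\pi$ in our range. In both cases $\delta(t+1)-\delta(t)$ changes sign at most once in the range. So one binary search splits the range into two parts on which $\delta$ is monotone, and a binary search in each part finds the first $t$ with $\delta(t)\leq0$, if any.

Each search builds $t$ bit by bit from a table of the isometries $g^{2^l}$ and the angles $2^l\Gamma$, in $O(\log(2+1/\Gamma))$ time. The minimum over the $ab\leq k^2$ pairs is $m$. We then replace $H$ by $H+mb$ in $O(k)$ time, by applying $g^m$ to the right vertices of every triangle. If $m=0$, we perform the symmetric operation downward instead.

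\medskip\noindent\emph{Step 3: finishing.}
Flip illegal rungs in any order. By Step 2, some value of $H$ can never rise by $b$, and some value can never fall by $b$. Since $H$ stays non-decreasing and $H(i+a)=H(i)+b$, no value can change by $2b$. A move and its reverse require opposite signs of $D$, so each value moves in one direction only. Thus at most $2ab$ flips occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:legalize}]
Apply Lemma~\ref{lem:untwist} to the cycle of $F$, if any. Then flip illegal edges of $F$ in any order, keeping them in a list. Each flip takes constant time, and there are $O(k^2)$ flips by Corollary~\ref{cor:count} and Lemma~\ref{lem:few}.
\end{proof}

\section{Description of the algorithm}\label{sec:algo}

The algorithm for Proposition~\ref{prop:core} only has to choose where Proposition~\ref{prop:legalize} is applied.

\algo{Algorithm}{Given a triangulation with $n$ triangles, repeat the following \emphdef{round}.
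\begin{enumerate}
\item Compute the minimum cost $\theta$ of a strip. If $\theta\geq\pi$, return the triangulation.
\item Let $\theta'=\min\{\pi,(1+\frac1{2n})\theta\}$. Compute the set $F$ of the edges crossed by some strip of cost less than $\theta'$.
\item Apply Proposition~\ref{prop:legalize} to each component of $F$.
\end{enumerate}}

The first two steps are a shortest path computation in a graph. For a side $s$ of a triangle, let $f(s)$ be the minimum weight of a strip that starts by leaving this triangle through $s$. Let $e=\{s,\bar s\}$, and let $s',s''$ be the other two sides of the triangle of $\bar s$. Then
\[
f(s)=w(e)+\min\{0,f(s'),f(s'')\}.
\]
An optimal strip never leaves through the same side twice, since cutting out the part in between would lower its cost. So $3n$ Bellman--Ford iterations compute $f$ in $O(n^2)$ time. Overlapping two optimal strips along $e$ shows that
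\begin{equation}\label{eq:through}
\text{the minimum weight of a strip crossing $e$ is } f(s)+f(\bar s)-w(e).
\end{equation}
This gives $\theta$ and $F$ in $O(n^2)$ time. No angle has to be divided, as we can compare $2n$ times a cost with $(2n+1)\theta$.

\section{Analysis of the algorithm}\label{sec:analysis}

Fix a round in which $\theta<\pi$. We show that its third step is possible, and then that it makes progress.

\subsection{Combinatorial analysis}

\begin{proposition}\label{prop:sparse}
Every component of $F$ has at most one cycle.
\end{proposition}

Put $\mu=\pi-\theta$ and $\eta=\theta'-\theta$. Every strip has weight at least $-\mu$, and the strips defining $F$ are those of weight less than $\eta-\mu$. Note that $\eta-\mu\leq0$. We need a bound in each triangle.

\begin{lemma}\label{lem:triangle}
Let $X$ be the set of the sides of a triangle $\Delta$ that belong to edges of $F$. If $X\neq\emptyset$, then $\sum_{s\in X}f(s)<2\eta-\mu$.
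\end{lemma}

\begin{proof}
Call a set of one or two sides of $\Delta$ \emph{tight} if the sum of $f$ over it is less than $\eta-\mu$. Two strips leaving $\Delta$ through different sides join into one strip, so every tight set is contained in $X$. Conversely, let $s\in X$, and take a strip of weight less than $\eta-\mu$ that crosses $s$. Cutting it at the adjacent visit to $\Delta$ shows that $s$ belongs to a tight set.

Take a minimal cover of $X$ by tight sets. If these sets are disjoint, then the sum over $X$ is less than $\eta-\mu$, because $\eta-\mu\leq0$. Otherwise they are two pairs sharing a side $s$, and the sum is less than $2(\eta-\mu)-f(s)\leq2\eta-\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Consider a component with $k$ triangles and $m$ edges. The angles opposite its edges total at most $k\pi$, so its edges have total weight at least $(m-k)\pi$. Each of them satisfies $f(s)+f(\bar s)\geq w(e)-\mu$ by~\eqref{eq:through}. Summing over the edges, and applying Lemma~\ref{lem:triangle} to each triangle, we get
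\[
(m-k)\pi-m\mu<k(2\eta-\mu).
\]
That is, $(m-k)\theta<2k\eta$. Since $2k\eta\leq2n\eta\leq\theta$, we have $m\leq k$.
\end{proof}

\subsection{The minimum cost grows exponentially}

\begin{lemma}\label{lem:progress}
After the round, every strip has cost at least $\theta'$.
\end{lemma}

\begin{proof}
Suppose that a strip $\sigma$ has cost less than $\theta'\leq\pi$ after the round. It is negative, and all edges of $F$ are now legal, so it crosses an edge outside $F$. Only edges of $F$ were flipped. By Corollary~\ref{cor:count} and Lemma~\ref{lem:monotone}, a strip of cost less than $\theta'$ crossed the same edge before the round. This contradicts the definition of $F$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The sine of an angle of a triangle is a height divided by a side, so all input angles are at least $1/r$. Hence $\theta\geq4/r$ initially. By Lemma~\ref{lem:progress}, any $2n$ rounds either double $\theta$ or bring it to at least $\pi$. So \textbf{Algorithm} returns a Delaunay triangulation after $O(n\log r)$ rounds.

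All angles remain at least $1/r$ (Section~\ref{sec:flips}), so every cycle has weight at least $1/r$ by~\eqref{eq:cycle}. The components of $F$ have no triangle in common. By Proposition~\ref{prop:legalize}, a round therefore takes $O(n^2\log r)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aht} I.~Agol, J.~Hass, and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.} 358, 2006.

\bibitem{bell} M.~C. Bell. Simplifying triangulations. arXiv:1604.04314.

\bibitem{bs} A.~I. Bobenko and B.~A. Springborn. A discrete Laplace--Beltrami operator for simplicial surfaces. \emph{Discrete Comput. Geom.} 38, 2007. arXiv:math/0503219.

\bibitem{duboistori} L.~Dubois. A bound for Delaunay flip algorithms on flat tori. \emph{Computing in Geometry and Topology} 2(2), 2023.

\bibitem{dubois} L.~Dubois. Computing the intrinsic Delaunay triangulation of a closed polyhedral surface. \emph{SoCG 2026}. arXiv:2601.03954.

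\bibitem{en} J.~Erickson and A.~Nayyeri. Tracing compressed curves in triangulated surfaces. \emph{Discrete Comput. Geom.} 49, 2013.

\bibitem{gsc} M.~Gillespie, N.~Sharp, and K.~Crane. Integer coordinates for intrinsic geometry processing. \emph{ACM Trans. Graph.} 40(6), 2021. arXiv:2106.00220.

\bibitem{gt} A.~V. Goldberg and R.~E. Tarjan. Finding minimum-cost circulations by canceling negative cycles. \emph{J. ACM} 36, 1989.

\bibitem{iltc} C.~Indermitte, T.~M. Liebling, M.~Troyanov, and H.~Cl\'emen\c{c}on. Voronoi diagrams on piecewise flat surfaces and an application to biological growth. \emph{Theoret. Comput. Sci.} 263, 2001.

\bibitem{lawson} C.~L. Lawson. Software for $C^1$ surface interpolation. In \emph{Mathematical Software III}, Academic Press, 1977.

\bibitem{portalgons} M.~L\"offler, T.~Ophelders, R.~I. Silveira, and F.~Staals. Shortest paths in portalgons. \emph{SoCG 2023}. arXiv:2303.08937.

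\bibitem{rivin94} I.~Rivin. Euclidean structures on simplicial surfaces and hyperbolic volume. \emph{Ann. of Math.} 139, 1994.

\bibitem{rivin03} I.~Rivin. Combinatorial optimization in geometry. \emph{Adv. in Appl. Math.} 31, 2003. arXiv:math/9907032.

\end{thebibliography}

\appendix

\section{Appendix: proof of Proposition~\ref{prop:delete}}\label{app:delete}

A vertex is \emphdef{flat} if its total angle is $2\pi$. We delete flat vertices one at a time, as one would in the plane. Only loop edges need extra care.

\begin{lemma}\label{lem:delete}
Consider a Delaunay triangulation with aspect ratio $\rho$ and at least two vertices, and a flat vertex $v$ of degree $k$. It can be turned into a Delaunay triangulation on the other vertices in $O(k^2\log(2+\rho))$ time.
\end{lemma}

\begin{proof}
\emph{Reducing to at most one loop.} Call a loop at $v$ \emph{exposed} if one of its triangles has a vertex other than $v$. While an exposed loop has weight zero, replace it by the other diagonal of its inscribed quadrilateral. This changes no weight, and lowers the number of loops at $v$.

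Suppose that $\lambda\geq1$ loops remain, and that $\nu$ triangles have all three corners at $v$. Some loop is exposed, because the surface is connected and has another vertex. This loop has positive weight, and counting sides of loops gives $3\nu<2\lambda$. The four corners adjacent to a loop $e$ are at $v$, and they total $\pi+w(e)$. Summing over the loops counts the corners of the $\nu$ triangles twice, and the other corners at $v$ at most once. So $\lambda\pi<2\pi+\nu\pi$, that is, $\lambda\leq\nu+1$. Together with $3\nu<2\lambda$ this gives $\nu\leq1$. If $\nu=1$, then $\lambda\leq2$, so two sides of that triangle are matched. The corner between them is then the only corner at $v$, which contradicts flatness. Hence $\nu=0$ and $\lambda=1$.

\medskip\noindent\emph{Replacing the last loop.} Lay out one triangle for each corner at $v$, in order, around a point of the plane also called $v$. They form a star-shaped polygon. By Lemma~\ref{lem:bs}, the circumdisk of each of them is the domain of an empty disk, which agrees with the layout along the segments issued from $v$. So no vertex of the polygon is interior to such a circumdisk. Moreover, two copies of one triangle have distinct circumdisks, by the injectivity in Lemma~\ref{lem:bs}.

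If there is a loop $e$, it appears as two segments $vv^+$ and $vv^-$ of equal length. Let $\ell$ be the perpendicular bisector of $v^+v^-$, which passes through $v$. Let $p$ and $q$ be the neighbors of $v^+$ on the polygon. The triangle $vv^+p$ has a second copy along $vv^-$, obtained by reflecting it in the perpendicular bisector of $vv^+$ and then in $\ell$. The first reflection preserves its circumdisk $B$, so the circumdisk $B'\neq B$ of the copy is the mirror image of $B$ in $\ell$. Both $p$ and $v^+$ lie on the boundary of $B$ and are not interior to $B'$. So they lie in the same closed half-plane of $\ell$. The same holds for $q$ and $v^+$, and $v^+\notin\ell$.

Thus the quadrilateral $Q$ formed by the two triangles of $e$ has angle at most $\pi$ at this end of $e$, and by symmetry at the other end. The two angles are not both $\pi$, since they sum to $\pi+w(e)<2\pi$. Replace $e$ by the diagonal $pq$ of $Q$. If $pq$ passes through an end of $e$, discard the degenerate triangle.

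\medskip\noindent\emph{Deleting $v$.} The triangles at $v$ are now distinct, and they form a simple polygon $P$, star-shaped from $v$. (In the degenerate case $v$ lies within a side $pq$.) Forget $v$ and triangulate $P$, in $O(k^2)$ time. Let $F$ consist of the new diagonals, together with $pq$ if there was a loop. It is a tree, plus one edge in the latter case. Apply Proposition~\ref{prop:legalize} to $F$.

Every edge outside $F$ belonged to a Delaunay triangulation before the deletion, so it is a chord of an empty disk. When its two current triangles are unfolded along this chord, their third vertices cannot be interior to the disk. So this edge is legal too, and the result is Delaunay.

For the running time, we show that if $F$ has a cycle then its initial weight $\Gamma$ is at least $1/\rho$. Let $\Lambda$ and $h$ be the largest side and the smallest height just before $e$ is replaced. The exchanges of diagonals in the first paragraph preserve circumradii and create no edge shorter than the smallest original height. Since a height is a product of two sides divided by a circumdiameter, the ratio $\Lambda/h$ is polynomial in the original $\rho$, and we may take $\rho=\Lambda/h$. The cycle runs through $P$ from one copy of $pq$ to the other. Along the way, the line supporting the rung pivots about vertices of $P$, by angles that total $\Gamma$. These vertices are within distance $\Lambda$ of $v$, so the signed distance from $v$ to the line changes by at most $\Lambda\Gamma$. It goes from $h_1$ to $-h_2$, where $h_1$ and $h_2$ are the distances in $Q$ from the two ends of $e$ to the line $pq$. Now $Q$ lies in a slab of width $h_1+h_2$ and contains a triangle whose heights are at least $h$. Hence $\Lambda\Gamma\geq h_1+h_2\geq h$.
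\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delete}]
Let $L$ and $d$ be the largest side and the smallest height of the input $T$. Consider any Delaunay triangulation on a subset of the vertices of $T$. Its edges have length at least $d$, because a geodesic leaving a vertex of $T$ travels at least $d$ before it reaches the opposite side of its first triangle. Its circumradii are at most the diameter of the surface, since the circumdisks are empty, and so at most $nL$. Therefore its sides are at most $2nL$, its heights are at least $d^2/(2nL)$, and its aspect ratio is at most $4n^2r^2$.

As long as there is a flat vertex and another vertex, apply Lemma~\ref{lem:delete} to a flat vertex of minimum degree, found in $O(n)$ time. When $j$ flat vertices remain, this degree is at most $3n/j$. The total time is $O\bigl(n^2+\sum_j(n/j)^2\log(nr)\bigr)=O(n^2\log(nr))$.
\end{proof}

\end{document}
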